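\documentclass[12pt,oneside]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs}

\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\HHH}{\mathscr{H}}
\newcommand{\muu}{\boldsymbol{\mu}}
\newcommand{\type}[1]{$\mathrm{(#1)}$}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{theorem}
\newtheorem{mtheorem}[theorem]{}
\newtheorem{stheorem}[equation]{}
\theoremstyle{definition}
\newtheorem{case}[theorem]{}

\begin{document}

\title[Nilpotent subgroups of the space Cremona group]
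{On nilpotent subgroups of odd order in the space Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify up to isomorphism the finite nilpotent groups of odd order, in
particular the finite $3$-groups, that act faithfully on rationally connected
complex threefolds. All of them but one embed into the space Cremona group.
The exception has order $243$. Birationally it acts on a single threefold,
and this threefold is not rational.
\end{abstract}

\maketitle

\section{Introduction}
We work over $\CC$ and write $\Cr_n=\Bir(\PP^n)$ for the Cremona group.
Finite subgroups of $\Cr_2$ are described in \cite{DI}. In $\Cr_3$ complete
lists are known only for special classes of groups, such as simple groups
\cite{Pr-simple}, quasi-simple groups \cite{BCDP}, and, since very recently,
abelian groups \cite{Lo1}, \cite{LPZ}, \cite{Lo3}.

Another much studied class is that of $p$-groups \cite{Pr-elem}. A finite
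$p$-group acting faithfully on a rationally connected threefold is abelian of
rank at most $3$ if $p\ge 17$ \cite{PS}, and in fact if $p\ge 5$ \cite{Xu}.
So among odd primes only $p=3$ remains. Here Kuznetsova \cite{Ku} and Loginov
\cite{Lo-note} bounded the number of generators, the sharp bound being $4$,
but the non-abelian groups have not been classified.

In dimension two the answer is short. Let $\muu_n$ be the cyclic group of
order $n$, and let $W=\muu_3\wr\muu_3$ be the group of order $81$ that acts on
the Fermat cubic surface.

\begin{mtheorem}{\bf Theorem (cf. \cite{DI}).}\label{th-plane}
A finite $3$-group embeds into $\Cr_2$ if and only if it embeds into
$\PGL_3(\CC)$ or into $W$.
\end{mtheorem}

In dimension three a sporadic group appears. Consider the Fano threefold
\[
X_6=\bigl\{u^3+v^3=xyz\,(x^3+y^3+z^3)\bigr\}\subset\PP(1,1,1,2,2).
\]
Let $G_{243}\subset\Aut(X_6)$ be the group of order $243$ generated by the
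cyclic permutation $\sigma$ of $x,y,z$ and by the maps
\[
(x,y,z,u,v)\mapsto(\alpha x,\beta y,\gamma z,\lambda u,\mu v),\qquad
\alpha^3=\beta^3=\gamma^3=1,\quad \lambda^3=\mu^3=\alpha\beta\gamma .
\]

\begin{mtheorem}{\bf Theorem.}\label{th-main}
A finite nilpotent group $G$ of odd order acts faithfully on some rationally
connected threefold if and only if one of the following holds:
\begin{enumerate}
\item[\type{L}] $G$ embeds into $\GL_3(\CC)$;
\item[\type{P}] $G$ embeds into $\PGL_3(\CC)\times\CC^*$;
\item[\type{W}] $G$ embeds into $W\times\CC^*$;
\item[\type{E}] $G\simeq G_{243}$.
\end{enumerate}
In the case \type{E} every such threefold is equivariantly birational to
$X_6$, for a suitable isomorphism $G\simeq G_{243}$. The threefold $X_6$ is
not rational.
\end{mtheorem}

Groups of types \type{L}, \type{P}, \type{W} act on $\CC^3$, on
$\PP^2\times\PP^1$, and on the product of the Fermat cubic surface with
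$\PP^1$, respectively. These threefolds are rational.

\begin{mtheorem}{\bf Corollary.}\label{cor-main}
\begin{enumerate}
\item
The finite nilpotent subgroups of odd order in $\Cr_3$ are, up to isomorphism,
exactly those of types \type{L}, \type{P}, \type{W}. In particular, this
classifies the finite $p$-subgroups of $\Cr_3$ for all odd $p$.
\item
A non-abelian finite $3$-group acting faithfully on a rationally connected
threefold is generated by three elements.
\end{enumerate}
\end{mtheorem}

Loginov \cite[\S 2]{Lo-note} asked whether a $3$-group that acts faithfully on
a rationally connected threefold and needs four generators must be abelian.
By (ii) the answer is yes.

\begin{case}{\bf Remark.}
The abelian case of Theorem \ref{th-main} is due to Loginov \cite{Lo3}. We
quote it, and it plays no role in the non-abelian case. The types \type{L},
\type{P}, \type{W} overlap, and we do not describe their conjugacy classes.
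Groups of even order and non-nilpotent groups are not treated.
\end{case}

The proof has two parts. First, congruences modulo $3$ for Euler
characteristics restrict the group and force certain central elements to fix
surfaces. Divisibility of Euler characteristics was applied to $p$-group
actions in \cite{Ha}, \cite{Xu}, \cite{KZ}, and the obstruction to
linearization behind our congruences is the Amitsur subgroup of \cite{BCDP}.
Second, we follow the fixed surfaces through the equivariant minimal model
program. This relies on Prokhorov's results on non-uniruled fixed divisors
\cite[\S 3]{Pr-inv}. No classification of Fano threefolds is needed.

Section \ref{s-prelim} collects known facts. The congruences are proved in
Sections \ref{s-bundles} and \ref{s-fixed}, and Section \ref{s-prime} deals
with elements of order prime to $3$. In Section \ref{s-example} we show that
$X_6$ is not rational. Section \ref{s-planes} identifies the fixed surfaces in
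the sporadic case, and Section \ref{s-proof} completes the proof.

\section{Preliminaries}\label{s-prelim}
\begin{case}{\bf Notation.}
We write $G'$ and $Z(G)$ for the commutator subgroup and the center of $G$,
and $\omega$ for a primitive cube root of unity. The \emph{inertia group} of a
prime divisor is the subgroup fixing it pointwise. It is cyclic if the action
is faithful and the variety is normal.
\end{case}

\begin{case}{\bf $G$-varieties.}\label{mmp}
A finite group $G$ of birational selfmaps of a rationally connected threefold
acts biregularly on a smooth projective model. The $G$-equivariant minimal
model program ($G$-MMP) transforms this model into a \emph{$G$-Mori fiber
space} $X\to T$, see \cite{Pr-mmp}. Here $X$ is terminal and $G\QQ$-factorial,
$-K_X$ is relatively ample, and $\rho(X/T)^G=1$. If $T$ is a point, then every
non-zero effective invariant divisor is $\QQ$-linearly equivalent to a positive
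multiple of $-K_X$.
\end{case}

\begin{mtheorem}{\bf Proposition (\cite[\S 3]{Pr-inv}).}\label{prop-Pr}
Let a finite group $G$ act faithfully on a smooth projective rationally
connected threefold.
\begin{enumerate}
\item
A non-trivial element of $G$ fixes pointwise at most one non-uniruled surface.
\item
A non-uniruled surface is not contracted by the $G$-MMP, and it dominates the
base of the resulting $G$-Mori fiber space.
\end{enumerate}
\end{mtheorem}

\begin{case}{\bf Monomial groups.}\label{monomial}
Let $\TT\subset\PGL_3(\CC)$ be the diagonal torus. Its character lattice is
$\ZZ[\omega]$, with $\sigma$ acting as $\omega$. So the finite $\sigma$-stable
$3$-subgroups of $\TT$ are the groups $\TT_j=\ker(\sigma-1)^j$ of order $3^j$.
In particular, $\TT_2$ is the $3$-torsion subgroup. Put
$\Pi_j=\TT_j\rtimes\langle\sigma\rangle$.

Representations of $3$-groups are monomial. Hence a finite $3$-subgroup of
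$\PGL_3(\CC)$ is conjugate to a subgroup of $\TT$ or to $\Pi_j$ with $j\ge1$.
The group $\Pi_j$ has two generators, and all elements of
$\Pi_j\setminus\TT_j$ have order $3$. The group $\Pi_1\simeq\muu_3^2$ is its
own centralizer in $\PGL_3(\CC)$, and every $\Pi_1$-invariant plane curve has
degree divisible by $3$.
\end{case}

\begin{mtheorem}{\bf Lemma.}\label{lem-dP}
Let a $3$-group $K$ act faithfully on a smooth del Pezzo surface $V$. Then $K$
embeds into $\PGL_3(\CC)$ or $W$. If $|K|\ge 81$ and a non-trivial element of
$K$ fixes an irrational curve pointwise, then $K\simeq W$.
\end{mtheorem}

\begin{proof}
If $K_V^2\ge6$, then $V$ contracts equivariantly to $\PP^2$ or to
$\PP^1\times\PP^1$, where $K$ preserves both rulings. So $K$ embeds into
$\PGL_3(\CC)$ and all fixed curves are rational. If $2\le K_V^2\le5$, then $K$
embeds into the Weyl group of type $E_7$, whose Sylow $3$-subgroup is $W$. If
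$K_V^2=1$, then $K$ fixes the base point of $|-K_V|$, so it is abelian of rank
at most $2$. Moreover, in this case $|\Aut(V)|$ is even and at most $144$
\cite[\S 6]{DI}, so $|K|<81$.
\end{proof}

This also gives Theorem \ref{th-plane}. Indeed, for a $3$-group acting on a
rational conic bundle, the image in the automorphism group of the base and the
kernel are both cyclic. Conjugation preserves the pair of eigenvalues
$\zeta^{\pm1}$ of an element of the kernel at its fixed points on a general
fiber. So the kernel is central, and the group is abelian of rank at most $2$.
Note also that both non-abelian groups of order $27$ are subgroups of $W$.

\section{Linearized line bundles}\label{s-bundles}
\begin{case}{\bf Assumptions.}\label{setup}
From now on $G$ is a non-abelian nilpotent group of odd order acting
faithfully on a rationally connected threefold $X$. By
\cite[Theorem 2.2]{Xu} its Sylow $p$-subgroups are abelian for $p\ge5$. Thus
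\[
G=P\times A,
\]
where $P$ is a non-abelian $3$-group and $A$ is abelian of order prime to $6$.
Put $Z=Z(G)$ and $C=Z\cap G'\subset P$. Then $C\neq1$ and $G/Z$ is a
$3$-group.

Choose a smooth projective $G$-equivariant model $Y$ of $X/Z$ such that the
normalization $\pi:X'\to Y$ of $Y$ in $\CC(X)$ is branched over a simple normal
crossing divisor. Then
\[
\pi_*\OOO_{X'}=\bigoplus\nolimits_{\psi} L_\psi ,
\]
where $\psi$ runs over the characters of $Z$, and $L_\psi$ is a $G$-linearized
line bundle on which $Z$ acts via $\psi$. The threefold $X'$ is rationally
connected and has quotient singularities. Hence
\begin{equation}\label{eq-chi}
\chi(\OOO_Y)=1,\qquad \chi(L_\psi)=0\quad\text{for }\psi\ne1 .
\end{equation}
An element of $C$ has determinant $1$ in every representation of $P$. So if it
acts by a non-trivial scalar, then the dimension is divisible by $3$. In
particular, $3\mid\chi(M)$ for every linearized line bundle $M$ on $Y$ on which
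$C$ acts non-trivially.
\end{case}

\begin{mtheorem}{\bf Proposition.}\label{prop-group}
\begin{enumerate}
\item
The group $C$ has order $3$. Every normal subgroup of $G$ not containing $C$
meets $G'$ trivially and is central.
\item
We have $G/Z\simeq\Pi_j$ for some $j\ge1$.
\item
If $Z$ is cyclic, then $G$ embeds into $\GL_3(\CC)$.
\end{enumerate}
\end{mtheorem}

\begin{proof}
We use that fourth differences of a polynomial of degree at most $3$ vanish.

Suppose that $C\supset\muu_9$. Take $L=L_\psi$ with $\psi$ faithful on
$\muu_9$. Then $\chi(L^{a})$ is divisible by $3$ for $a=1,\dots,4$, hence also
for $a=0$. This contradicts \eqref{eq-chi}. Suppose that $C\supset\muu_3^2$.
Take $L_1$, $L_2$ among the $L_\psi$ whose characters restrict to a basis of
the dual of $\muu_3^2$. Then
\[
0=\sum_{0\le a,b\le2}(-1)^{a+b}\binom2a\binom2b\chi(L_1^a\otimes L_2^b)
\equiv\chi(\OOO_Y)\pmod 3,
\]
again a contradiction. Thus $|C|=3$. A non-trivial normal subgroup of a
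nilpotent group meets the center. So if $N$ is normal and $N\not\supset C$,
then $[N,G]\subset N\cap G'=1$. This proves (i).

Now take $L=L_\psi$ with $\psi|_C\neq1$ and put $h(a)=\chi(L^a)$. Then
\[
h(-2)-4h(-1)+6-4h(1)+h(2)=0,
\]
so one of $h(\pm1)$, $h(\pm2)$ is not divisible by $9$. The degrees of
irreducible representations of $G$ are powers of $3$. Therefore $G$ has an
irreducible representation $\varrho$ of degree $3$ which is non-trivial on
$C$. By (i) it is injective on $G'$. So every $g$ with $\varrho(g)$ scalar is
central, and (ii) follows from \ref{monomial}.

If $Z$ is cyclic, then $\ker\varrho$ has order prime to $3$, so $\varrho|_P$
is faithful. Letting the cyclic group $A$ act faithfully by scalars, we get
(iii).
\end{proof}

\begin{case}{\bf Twisted line bundles.}\label{twisted}
Consider an irreducible projective $P$-variety on which $C$ acts trivially. We
call a $P$-linearized line bundle on it \emph{twisted} if $C$ acts on it
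non-trivially, and \emph{untwisted} otherwise. The same terms apply to
reflexive sheaves of rank one. The canonical sheaf is untwisted.

A twisted line bundle has Euler characteristic divisible by $3$. Since
characters of $P$ are trivial on $C$, it is not isomorphic to $\OOO$, even as
a non-linearized bundle. For the same reason a twisted sheaf is not invertible
at any $P$-fixed point.
\end{case}

We fix a twisted line bundle $L=L_{\psi_0}$ on $Y$. Powers of $L$ in
intersection numbers denote self-intersections.

\begin{mtheorem}{\bf Lemma.}\label{lem-degree}
For every non-trivial character $\psi$ of $Z/C$ we have
$L^2\cdot L_\psi\equiv-1\pmod3$.
\end{mtheorem}

\begin{proof}
For any line bundle $M$ the Riemann--Roch formula gives
\[
\chi(M\otimes L)+\chi(M\otimes L^{-1})-2\chi(M)
=L^2\cdot M-\tfrac12L^2\cdot K_Y .
\]
Subtract the same identity for $M=\OOO_Y$. If $M$ is untwisted, we get
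$\chi(M)-1\equiv L^2\cdot M\pmod3$. Now apply \eqref{eq-chi}.
\end{proof}

\begin{case}{\bf Essential surfaces.}
Let $Q$ be a smooth projective $P$-surface with trivial action of $C$ and with
a twisted line bundle $L_Q$. The same second difference shows that
\begin{equation}\label{eq-surface}
\chi(M)\equiv L_Q\cdot L_Q\pmod 3\qquad\text{for every untwisted }M.
\end{equation}
We call $Q$ \emph{essential} if $3\nmid L_Q\cdot L_Q$, that is, if
$3\nmid\chi(\OOO_Q)$. Twisted line bundles can be transported along
equivariant birational maps of smooth surfaces. So this notion is birational,
and we use it for singular surfaces too.
\end{case}

\begin{stheorem}{\bf Lemma.}\label{lem-ess}
An essential surface has no $P$-equivariant dominant rational map to a curve
whose general fiber is a union of rational curves.
\end{stheorem}

\begin{proof}
Otherwise, after blowing up and taking the Stein factorization, we get an
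equivariant morphism $h:Q\to E$ to a smooth curve with general fiber $\PP^1$.
Then $\chi(h^*K_E)=-\chi(\OOO_Q)$, and both bundles are untwisted. By
\eqref{eq-surface} we get $3\mid\chi(\OOO_Q)$.
\end{proof}

\section{Fixed surfaces of central elements}\label{s-fixed}
For a character $\psi$ of $Z$, let $B_\psi\subset Y$ be the sum of the branch
components of $\pi$ on whose inertia group $\psi$ is non-trivial. Since $G/Z$
is a $3$-group, a non-invariant component has an orbit of length divisible by
$3$. Thus \emph{every $G$-invariant sum $B$ of branch components with
$3\nmid L^2\cdot B$ contains a $G$-invariant essential component.}

\begin{mtheorem}{\bf Proposition.}\label{prop-branch}
Let $\psi$ be a non-trivial character of $Z/C$. Then
$L^2\cdot B_\psi\equiv2\pmod3$. If $\psi$ has order $3$, then $B_\psi$ has at
least two $G$-invariant essential components.
\end{mtheorem}

\begin{proof}
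We use the multiplication in $\pi_*\OOO_{X'}$, cf. \cite{Pa}. Near a general
point of a branch component $\{s=0\}$ the cover is locally $t^m=s$, and
$L_\psi$ is generated by $t^a$ with $0\le a<m$. Here $a\ne0$ exactly on
$B_\psi$. Hence $L_\psi\otimes L_{\psi^{-1}}\simeq\OOO_Y(-B_\psi)$, and the
first claim follows from Lemma \ref{lem-degree}.

If $\psi$ has order $3$, write $B_\psi=B'+B''$, where $a=m/3$ on $B'$ and
$a=2m/3$ on $B''$. Both parts are $G$-invariant, and
$L_\psi^{\otimes2}\simeq L_{\psi^2}(-B'')$. So $L^2\cdot B''\equiv1$, and
therefore also $L^2\cdot B'\equiv1\pmod 3$.
\end{proof}

\begin{stheorem}{\bf Corollary.}\label{cor-cyclic}
The group $Z(P)/C$ is cyclic.
\end{stheorem}

\begin{proof}
Otherwise the character group of $Z/C$ contains $\muu_3^2$. Let
$\psi_1,\dots,\psi_4$ generate the four subgroups of order $3$ in this
$\muu_3^2$. Inertia groups are cyclic, so each branch component lies in none
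or in exactly three of the $B_{\psi_i}$. Thus $\sum L^2\cdot B_{\psi_i}$ is
divisible by $3$. But it is congruent to $8$.
\end{proof}

\begin{case}{\bf Definition.}\label{def-exc}
If $Z(P)$ is not cyclic, then by Corollary \ref{cor-cyclic} we have
$Z(P)=C\times D$ with $D$ cyclic. We call any such $D$ a \emph{complement}. We
say that $P$ is \emph{exceptional} if $Z(P)$ is not cyclic and $P/D$ does not
embed into $\Cr_2$ for any complement $D$.
\end{case}

\begin{mtheorem}{\bf Proposition.}\label{prop-two}
Assume that $P$ is exceptional and that $X$ is smooth and projective. Then
$Z(P)=D_1\times D_2\simeq\muu_3^2$ for two complements $D_1$, $D_2$, and
$|P|\ge243$. Each $D_i$ fixes pointwise a $G$-invariant non-uniruled surface
$S_i\subset X$. The group $P/D_i$ acts faithfully on $S_i$, and $S_i/C$ is
essential.
\end{mtheorem}

\begin{proof}
Apply Proposition \ref{prop-branch} to the group $P$ and a character $\psi$ of
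$Z(P)/C$ of order $3$. We get two essential components $B_1$, $B_2$ of
$B_\psi$. The inertia group $D_i\subset Z(P)$ of $B_i$ is cyclic and surjects
onto $Z(P)/C$. Since the exponent of $Z(P)$ equals $|Z(P)/C|$, the group $D_i$
is a complement.

Let $S_i$ be a component of $\pi^{-1}(B_i)$ and let $P_i\subset P$ be its
stabilizer. Then $P=P_i\cdot Z(P)$, so $P_i\supset P'\supset C$. Also
$P_i\supset D_i$. Hence $P_i=P$, and $S_i/C$ is birational to $B_i$. The kernel
of the action of $P$ on $S_i$ meets $Z(P)$ in $D_i$, so it equals $D_i$ by
Proposition \ref{prop-group}(i).

Since $P$ is exceptional, $S_i$ is not rational. If $S_i$ were birationally
ruled over a curve of positive genus, the ruling would be $P$-equivariant and
would descend to $S_i/C$. This contradicts Lemma \ref{lem-ess}. So $S_i$ is not
uniruled, and therefore it appears on every smooth projective model.

By Proposition \ref{prop-Pr}(i) we have $D_1\cap D_2=1$, and $S_i$ is invariant
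under the centralizer $G$ of $D_i$. Both $D_i$ have index $3$ in $Z(P)$, so
$Z(P)\simeq\muu_3^2$. Finally, $P/D_i$ is non-abelian and does not embed into
$W$. Hence its order is at least $81$.
\end{proof}

\section{Elements of order prime to $3$}\label{s-prime}
\begin{mtheorem}{\bf Proposition.}\label{prop-A}
The group $A$ is cyclic.
\end{mtheorem}

\begin{proof}
Otherwise we may assume that $A=\muu_\ell^2$ for a prime $\ell\ge5$. Let
$A_0,\dots,A_\ell$ be its subgroups of order $\ell$. Let $B^{(i)}\subset Y$ be
the sum of the branch components whose inertia group contains $A_i$.
Proposition \ref{prop-branch}, applied to a character with kernel
$Z(P)\times A_i$, gives
\[
\sum\nolimits_{j\ne i}L^2\cdot B^{(j)}\equiv2\pmod 3\qquad\text{for all }i.
\]
So the numbers $L^2\cdot B^{(i)}$ are congruent to each other and prime to
$3$. Thus each $B^{(i)}$ has an essential component. Let $S_i$ be a prime
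divisor on $X'/Z(P)$ lying over it. It is fixed pointwise by $A_i$. It is
$P$-invariant, because $P$ commutes with the $\ell$-group $A$, which permutes
such divisors transitively. It has degree $1$ or $\ell$ over its image, so it
is essential.

Let $V\to T$ be a $G/Z(P)$-Mori fiber space birational to $X/Z(P)$. An
eigensheaf of the normalization of $V$ in $\CC(X)$ gives a twisted
$G$-linearized reflexive sheaf $\OOO_V(L_V)$. The divisor $L_V$ is
$\QQ$-Cartier since its class is invariant.

Near a terminal threefold point every $\QQ$-Cartier Weil divisor is linearly
equivalent to a multiple of the canonical divisor \cite[Corollary 5.2]{Ka}. So
at each point of $V$ some twisted sheaf $\OOO_V(L_V-mK_V)$ is invertible. By
\ref{twisted}, the group $P$ has no fixed points on $V$. Hence the center of
$S_i$ on $V$ is not a point. It is not a curve by Lemma \ref{lem-ess}, since
$V$ is smooth in codimension two. So we may regard $S_0,\dots,S_\ell$ as
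surfaces in $V$.

\emph{Case $\dim T=2$.} Since $\rho(V/T)^G=1$, no surface is contracted to a
point of $T$. The components of one-dimensional fibers are rational, so by
Lemma \ref{lem-ess} no $S_i$ maps onto a curve. Thus all $S_i$ dominate $T$.
Then $A$ acts trivially on $T$ and faithfully on a general fiber $\PP^1$. This
is impossible.

\emph{Case $T=\PP^1$.} On the generic fiber $V_\eta$ the class of $L_V$ is
proportional to the canonical class. The divisibility of $K_{V_\eta}$ in
$\Pic(V_\eta)$ is at most $3$, and it equals $3$ only if
$V_\eta\simeq\PP^2_{\CC(T)}$. So there are $a\in\{1,2\}$ and $b\in\ZZ$ such
that $M=\OOO_{V_\eta}(aL_V+bK_V)$ is either trivial or $\OOO_{\PP^2}(1)$.

The group $G$ acts semilinearly on the $\CC(T)$-vector space $H^0(V_\eta,M)$,
and $C$ acts by non-trivial scalars. Having odd order, $G$ fixes a point
$t\in T$. Choose a $G$-stable $\OOO_{T,t}$-lattice in this space. Its fiber at
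$t$ is a representation of $G$ of dimension $1$ or $3$ in which $C$ acts by
non-trivial scalars. So it is irreducible of dimension $3$, and $A$ acts on it
by scalars. Some element $g\ne1$ of $A$ acts trivially on $T$. The lattice is
the direct sum of the eigenspaces of $g$, so $g$ is a scalar on
$H^0(V_\eta,M)$. Then $g$ acts trivially on $V_\eta\simeq\PP^2_{\CC(T)}$, a
contradiction.

\emph{Case $\dim T=0$.} We use the following consequence of
\cite[Corollary 1.3]{BMSZ}. Suppose that $(U,\Delta)$ is a projective log
canonical pair, $-(K_U+\Delta)$ is nef, and $\Delta\ge\sum a_iB_i$ with
$a_i\ge0$, where the prime divisors $B_i$ are proportional up to $\QQ$-linear
equivalence. Then $\sum a_i\le\dim U+1$. Apply this to $U=V/A$, its branch
boundary, and the images of the $S_i$. We get $(\ell+1)(1-1/\ell)\le4$, which
is false for $\ell\ge5$.
\end{proof}

\section{The sporadic example}\label{s-example}
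Put
\[
f=xyz\,(x^3+y^3+z^3),\qquad F=\{x^3+y^3+z^3=0\},\qquad\Lambda=\{xyz=0\}.
\]

\begin{case}{\bf Example.}\label{example}
The threefold $X_6$ has three points of type $\frac12(1,1,1)$, and twelve
points of type $\{x_1x_2=u^3+v^3\}$ over the nodes of $F+\Lambda\subset\PP^2$.
It is smooth elsewhere, and $-K_{X_6}=\OOO(1)$. So it is a terminal Fano
threefold, and in particular it is rationally connected.

We claim that $G_{243}$ is exceptional. Write its diagonal elements as
$(\alpha,\beta,\gamma;\lambda,\mu)$. The elements $(1,1,1;\lambda,\mu)$ form a
central subgroup $Z\simeq\muu_3^2$ with quotient $\Pi_2$. The center of $\Pi_2$
is generated by the image of $(1,\omega,\omega^2;1,1)$. The commutator of this
element with $\sigma$ is $c^{\pm1}$, where
\[
c=(\omega,\omega,\omega;1,1)=(1,1,1;\omega,\omega).
\]
Hence $Z$ is the whole center and $C=\langle c\rangle$. The quotient by any
complement is isomorphic to the subgroup $G_{81}$ generated by $\sigma$ and the
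diagonal elements with $\lambda=\mu$.

Let $e=(\omega,1,1;\zeta,\zeta)$, where $\zeta^3=\omega$. Then $e$ and
$\sigma e$ are non-commuting elements of order $9$. So $G_{81}$ does not embed
into $\PGL_3(\CC)$ by \ref{monomial}. The centralizer of $e$ in $G_{81}$ has
order $27$, whereas in $W$ an element of order $9$ has centralizer of order
$9$. So $G_{81}\not\simeq W$, and the claim follows from Theorem
\ref{th-plane}.
\end{case}

We prove that $X_6$ is not rational by combining the criterion of Clemens and
Griffiths \cite{CG} with the group action, as in \cite{Be}. To exclude a
decomposable intermediate Jacobian we also need integral information.

\begin{case}{\bf Notation.}
Blowing up the three points of type $\frac12(1,1,1)$ turns $X_6$ into the
family of plane cubics $u^3+v^3=f\,w^3$ over $\PP^2$. Blowing up each remaining
singular point produces two planes and three nodes, and we blow up these nodes
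as well. We get a smooth $G_{243}$-threefold $\tilde X$ with a morphism
$p:\tilde X\to\PP^2$.

Over a point of $F\setminus\Lambda$ the fiber is of Kodaira type IV. It
consists of the lines $l_i=\{u+\omega^iv=0\}$, $i=0,1,2$. For a loop $\gamma$
in $F\setminus\Lambda$, let $\Phi_i(\gamma)$ be the $3$-cycle swept out by
$l_i$ over $\gamma$. Its class in
\[
\HHH=H_3(\tilde X,\ZZ)/\mathrm{torsion}\simeq H^3(\tilde X,\ZZ)/\mathrm{torsion}
\]
depends only on the class of $\gamma$ in $H_1(F,\ZZ)$.

Put $U=\PP^2\setminus(F\cup\Lambda)$. The Euler characteristic of $U$ is $9$.
The complement of a nodal plane curve has abelian fundamental group
\cite{De-pi}. So $\pi_1(U)\simeq\ZZ^3$, via the winding numbers of $x$, $y$,
$f$ in the chart $z=1$.
\end{case}

\begin{mtheorem}{\bf Lemma.}\label{lem-rank}
The lattice $\HHH$ has rank at most $22$, and $\HHH^C$ has rank at most $4$.
An element of $Z\setminus C$ has no non-zero fixed vectors in $\HHH^C$.
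\end{mtheorem}

\begin{proof}
Let $K$ be the kernel of $H^3(\tilde X,\QQ)\to H^3(p^{-1}(U),\QQ)$. It is
spanned by the Gysin images of $H^1$ of the desingularized components of
$\tilde X\setminus p^{-1}(U)$ \cite[Corollaire 8.2.8]{De-H}. These components
are rational, except for three ruled surfaces over $F$. So $K$ is spanned by
the classes $\Phi_i(\gamma)$. Moreover $\sum_i\Phi_i(\gamma)=0$, because this
class is pulled back from $H^3(\PP^2)=0$. Thus $\dim K\le4$. The group $C$ acts
trivially on $K$. An element of $Z\setminus C$ permutes the $l_i$ cyclically,
so it has no invariants in $K$.

By the Leray spectral sequence,
\[
H^3(p^{-1}(U),\QQ)\simeq H^2(U,R^1p_*\QQ)\oplus H^1(U,\QQ)(-1),
\]
and the second summand has weight $4$. So $H^3(\tilde X,\QQ)/K$ embeds into the
first summand. Over $U$ the sheaf $R^1p_*\CC$ is the sum of two non-trivial
local systems of rank one, on which $c$ acts as $\omega^{\pm1}$. They have
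$H^0=H^1=0$ because $\pi_1(U)$ is abelian. Hence the first summand has
dimension $2\cdot9$, and it has no $C$-invariants.
\end{proof}

\begin{mtheorem}{\bf Lemma.}\label{lem-norm}
Put $N=1+c+c^2$. Then $N\HHH\not\subset3\HHH$.
\end{mtheorem}

\begin{proof}
We claim that $\Phi_0(\gamma)-\Phi_1(\gamma)\in N\HHH$ for each
$\gamma\in H_1(F,\ZZ)$. Work in the chart $z=w=1$. Adding small loops around
points of $F\cap\Lambda$, we can represent $\gamma$ by a loop in
$F\setminus\Lambda$ along which $x$ and $y$ have winding number $0$. Push it
off $F$ so that $f$ has winding number $0$ too. The resulting loop is
contractible in $U$. So there is a continuous map $\delta$ from a closed disc
$\mathbb D$ to $\PP^2$ which sends the boundary to $\gamma$ and the interior
into $U$. Let $r:\mathbb D\to\CC$ be a continuous cube root of $f\circ\delta$.

Let $E$ be the affine curve $u^3+v^3=1$. For a loop $a$ in $E$, the map
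\[
\mathbb D\times S^1\to\tilde X,\qquad
(q,s)\mapsto\bigl(\delta(q),\,r(q)\,a(s)\bigr)
\]
collapses the boundary onto $\gamma$, and so defines a $3$-cycle $\beta(a)$.
This gives a $C$-equivariant homomorphism $\beta:H_1(E,\ZZ)\to\HHH$.

Let $a_i$ be a small loop around the point $u/v=-\omega^i$ at infinity of $E$.
Consider the $4$-chain
\[
\bigl\{(q,v)\in\mathbb D\times\PP^1:\ |v|\ge2|r(q)|\bigr\},
\]
mapped to $\tilde X$ by $u=-\omega^iv\,(1-r(q)^3/v^3)^{1/3}$. Its boundary
consists of $\beta(a_i)$ and $\Phi_i(\gamma)$. So
$\beta(a_i)=\pm\Phi_i(\gamma)$, with a sign independent of $i$.

The function $u/v$ makes $E$ an unramified $C$-cover of $\PP^1$ minus three
points, with the same non-trivial monodromy at each of them. So a loop going
positively around $-1$ and negatively around $-\omega$ lifts to a closed loop
$b$ in $E$, and $Nb=a_0-a_1$. Therefore
$N\beta(b)=\pm(\Phi_0(\gamma)-\Phi_1(\gamma))$, which proves the claim.

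Take $\gamma$, $\gamma'$ with $\gamma\cdot\gamma'=1$. Near a fiber over
$F\setminus\Lambda$, the threefold $\tilde X$ is the product of a disc in $F$
and an elliptic surface. On this surface $l_i^2=-2$ and $l_0\cdot l_1=1$. Hence
\[
\bigl(\Phi_0(\gamma)-\Phi_1(\gamma)\bigr)\cdot
\bigl(\Phi_0(\gamma')-\Phi_1(\gamma')\bigr)=\pm(l_0-l_1)^2=\mp6 .
\]
This is not divisible by $9$, so the two classes do not both lie in $3\HHH$.
\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{prop-irr}
The threefold $X_6$ is not rational.
\end{mtheorem}

\begin{proof}
Otherwise the intermediate Jacobian of $\tilde X$, as a principally polarized
abelian variety, is a product of Jacobians of curves \cite{CG}. The group
$G_{243}$ permutes its indecomposable factors. For each orbit take the product
of the factors in it. If on each such product $c$ acted either trivially or
with finitely many fixed points, we would have $N\HHH\subset3\HHH$. So by Lemma
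\ref{lem-norm} there is such a product $J$ on which $c$ acts non-trivially and
$\dim J^C>0$. By Lemma \ref{lem-rank} we have $\dim J^C\le2$ and
$2\le\dim J\le11$.

The number $n$ of factors of $J$ is a power of $3$. Suppose that $c$ permutes
them non-trivially. Then $n/3$ divides $\dim J^C$, so $n=3$. In this case
$G_{243}$ permutes the factors through an abelian quotient, which is impossible
since $c$ is a commutator. So $c$ preserves each factor. Then $n$ divides
$\dim J^C$, and $n=1$.

Thus $J$ is the Jacobian of a curve of genus $g$, where $2\le g\le11$. By Lemma
\ref{lem-rank} the center $Z$ acts faithfully on $J$, hence so does $G_{243}$.
Its order is odd, so by the Torelli theorem it acts faithfully on the curve.
For a $3$-group the Hurwitz formula gives
\[
2g-2\ge243\,\bigl(1-\tfrac13-\tfrac13-\tfrac19\bigr)=54,
\]
a contradiction.
\end{proof}

\section{Triple planes}\label{s-planes}
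\begin{mtheorem}{\bf Proposition.}\label{prop-plane}
Let $P$ be exceptional and let $D$ be a complement. Let $P/D$ act faithfully on
a normal projective surface $S$ such that $Q=S/C$ is essential, and let
$B\subset Q$ be the reduced branch curve of $S\to Q$. Assume that
$-(K_Q+\Delta)$ is ample for some invariant $\QQ$-divisor
$\Delta\ge\frac13B$. Then $Q\simeq\PP^2$. In suitable coordinates
$P/Z(P)=\Pi_2$ and $B=F+\Lambda$.
\end{mtheorem}

The proof occupies the rest of this section. We often use the following fact
\cite[Theorem 4.5]{KM}. If an effective $\QQ$-divisor on a smooth surface has
multiplicity $\le1$ (resp. $<1$) at a point, then all exceptional divisors over
this point have discrepancy $\ge0$ (resp. $>0$).

\begin{case}{\bf A plane model.}
Let $\tilde Q\to Q$ be the minimal resolution. Its canonical class is not
pseudo-effective. By Lemma \ref{lem-ess} the $P$-MMP contracts $\tilde Q$ to a
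del Pezzo surface with invariant Picard group $\ZZ$. By \ref{twisted} a twisted
line bundle is not a multiple of the canonical class. Since $|P|$ is odd, this
surface is not $\PP^1\times\PP^1$. So it is $\PP^2$, and twisted line bundles
on it have degree prime to $3$. There are no fixed points by \ref{twisted}, and
$|P/Z(P)|\ge27$ by Proposition \ref{prop-two}. So we may assume that
$P/Z(P)=\Pi_j$ with $j\ge2$.

Birationally $S$ is given by $t^3=\phi$, where $\phi$ is a cube-free form of
degree $3d$. The form $\phi$ is semi-invariant because $C$ is central. The
eigensheaf $\OOO(-d)$ is twisted, so $3\nmid d$. Let $R_0$ be the union of the
components of $\{\phi=0\}$ not contained in $\Lambda$. It is not empty, because
$S$ is not rational while the surface $t^3=xyz$ is.
\end{case}

\begin{mtheorem}{\bf Lemma.}\label{lem-mult}
Let $R$ be a reduced $\Pi_2$-invariant plane curve of degree $n$ with no
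components in $\Lambda$. Then its equation is a polynomial in $x^3$, $y^3$,
$z^3$. Its multiplicity $m$ at the vertices of $\Lambda$ is divisible by $3$
and is at most $n/2$. Its multiplicity at any other point is at most $n/3$.
\end{mtheorem}

\begin{proof}
A $\TT_2$-semi-invariant form is a monomial times a polynomial in the cubes.
This gives the first claim and shows that $3$ divides $n$ and $m$. Intersecting
$R$ with a side of $\Lambda$, we get $2m\le n$. The orbit of any point other
than a vertex has length at least $9$. If $k$ is the multiplicity there, then
intersecting $R$ with a general polar curve gives $9k(k-1)\le n(n-1)$. This
excludes $k\ge n/3+1$.
\end{proof}

\begin{case}{\bf Discrepancies.}
For a divisorial valuation $E$ of $\CC(Q)$, put $b(E)=1$ if $E$ is ramified in
$\CC(S)$, and $b(E)=0$ otherwise. For an effective $\QQ$-divisor $\Theta$ of
degree $3$ on $\PP^2$ put
\[
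\varepsilon_\Theta(E)=a(E,\PP^2,\Theta)+\tfrac13\,b(E).
\]
As usual, the discrepancy of a curve in $\PP^2$ is minus its coefficient in
$\Theta$. Since $K_{\PP^2}+\Theta\sim_\QQ0$, we have
$K_Q+\frac13B\sim_\QQ\sum_{E\subset Q}\varepsilon_\Theta(E)E$. This divisor
cannot be effective, because $-(K_Q+\Delta)$ is ample. Thus for every $\Theta$
\begin{equation}\label{eq-star}
\text{there is a curve $E\subset Q$ with $\varepsilon_\Theta(E)<0$.}
\end{equation}
This holds for any birational identification of $Q$ with $\PP^2$.
\end{case}

\begin{mtheorem}{\bf Lemma.}
We have $j=2$. Possibly after the standard Cremona involution and a rescaling
of coordinates, we may take $\phi=f$.
\end{mtheorem}

\begin{proof}
Let $n=\deg R_0$ and let $m$ be the multiplicity of $R_0$ at the vertices. The
standard Cremona involution normalizes $\Pi_j$ and changes $n$ to $2n-3m$.
Choose, among the two plane models, one with the smaller $n$. Then $m\le n/3$,
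so all multiplicities of $R_0$ are at most $n/3$. If $n\ge9$, then
$\Theta=\frac3nR_0$ violates \eqref{eq-star}. Hence $n\in\{3,6\}$.

The map $(x:y:z)\mapsto(x^3:y^3:z^3)$ sends $R_0$ to a $\Pi_{j-2}$-invariant
curve of degree $1$ or $2$. By \ref{monomial} this forces $j=2$.

Suppose that $xyz\nmid\phi$. Then $\phi$ is a polynomial in the cubes. The
group $\muu_3^3$ acts on $\{t^3=\phi\}\subset\PP(1,1,1,d)$ by scaling $x$, $y$,
$z$. This action is faithful because $3\nmid d$. So $\muu_3^3$ is the preimage
of $\TT_2$ in $P/D$. Thus $P/D$ is an extension of $\langle\sigma\rangle$ by
the free module $\mathbb F_3[\langle\sigma\rangle]$. Such an extension splits,
so $P/D\simeq W$. This contradicts Definition \ref{def-exc}. Hence $\Lambda$ is
in the branch locus.

If $n=6$, then $m\le2$, so $m=0$. Then $\Theta=\frac13(R_0+\Lambda)$ has
multiplicity at most $1$ everywhere and violates \eqref{eq-star}. So $n=3$.
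After rescaling we have $R_0=F$. The group is still $\Pi_2$, because it
consists of monomial maps that preserve $F$ and permute the coordinates
cyclically. Replacing $\phi$ by the cube-free part of $\phi^2$ if necessary, we
get $\phi=(xyz)^a(x^3+y^3+z^3)$ with $a\in\{1,2\}$. Since $3\nmid d=a+1$, we
have $a=1$.
\end{proof}

For a reduced invariant curve $R$ put
\[
\Theta_R=\tfrac13(F+\Lambda)+\tfrac1{\deg R}\,R .
\]

\begin{mtheorem}{\bf Lemma.}\label{lem-eps}
Let $R$ be the $\Pi_2$-orbit of an irreducible curve, and let $E$ be
exceptional over $\PP^2$. Then $\varepsilon_{\Theta_R}(E)\ge0$. The inequality
is strict if $R\ne F$ and $R\ne\Lambda$.
\end{mtheorem}

\begin{proof}
Note that the exceptional curve of the blowup of a node of $F+\Lambda$ has
$b=1$.

If $R=F$, then all multiplicities of $\Theta_R$ are at most $1$. If
$R=\Lambda$, the same holds away from the vertices. Blowing up a vertex then
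gives a curve with discrepancy $-\frac13$ and $\varepsilon=0$. After this
blowup the multiplicities of the crepant pullback are at most $1$.

Let $R\neq F,\Lambda$ and use the notation of Lemma \ref{lem-mult}. Away from
the nodes of $F+\Lambda$ the multiplicity of $\Theta_R$ is at most $\frac23$.
At a point of $F\cap\Lambda$ it is at most $1$. The first exceptional curve
there has non-negative discrepancy and $b=1$. The blowup separates $F$ and
$\Lambda$, so the remaining multiplicities are at most $\frac23$.

At a vertex, the first exceptional curve has coefficient
$e=m/n-\frac13\le\frac16$ in the crepant pullback, so it has
$\varepsilon\ge\frac16$. Take a point of this curve, and let $m'\le m$ be the
multiplicity there of the transform of $R$. If the point is not on the
transform of $\Lambda$, then the positive part of the crepant pullback has
multiplicity at most $\frac16+\frac12=\frac23$. Otherwise $m'\le n-2m$, and the
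multiplicity is at most
\[
\max(e,0)+\frac13+\frac{\min(m,\,n-2m)}n\le\frac23 .
\]
So all further discrepancies are positive.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop-plane}}]
By Lemma \ref{lem-eps} the function $\varepsilon_{\Theta_F}$ is negative only
on $F$, and $\varepsilon_{\Theta_\Lambda}$ is negative only on the sides of
$\Lambda$. By \eqref{eq-star} and invariance, all four curves appear on $Q$. It
follows that $\varphi:\tilde Q\dashrightarrow\PP^2$ is a morphism even if we
applied the Cremona involution. Indeed, in that case the morphism to the
original plane contracts curves to the three vertices, so it factors through
their blowup.

Suppose that $\varphi$ is not an isomorphism. Then it contracts a $(-1)$-curve
$E$. Since the resolution $\tilde Q\to Q$ is minimal, $E$ is a curve on $Q$.

Take a general member of $|-k(K_Q+\Delta)|$ for a large and divisible $k$,
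divide it by $k$, and average over the group. We get an invariant
$\QQ$-divisor $M\ge0$ with $K_Q+\Delta+M\sim_\QQ0$. The crepant pullback of
$\Delta+M$ to $\tilde Q$ is effective. Let $\Omega$ be its image on $\PP^2$.
Then $\deg\Omega=3$, and $-a(E,\PP^2,\Omega)$ is the coefficient of $E$ in
$\Delta$. Therefore $\varepsilon_\Omega(E)\le0$.

On the other hand, $\Omega$ is invariant and $\Omega\ge\frac13(F+\Lambda)$. So
it is a convex combination of divisors $\Theta_R$ as in Lemma \ref{lem-eps}.
Because of $M$, some $R\ne F,\Lambda$ occurs with positive weight. Hence
$\varepsilon_\Omega(E)>0$, a contradiction. Thus $Q=\tilde Q=\PP^2$.
\end{proof}

\section{The proof of the main theorem}\label{s-proof}
\begin{case}{\bf Assumptions.}\label{setup-exc}
Let $G=P\times A$ be as in \ref{setup}, with $P$ exceptional. In this section
$Z$ denotes $Z(P)=D_1\times D_2$. Run the $G$-MMP and replace $X$ with the
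resulting $G$-Mori fiber space $X\to T$. By Proposition \ref{prop-Pr}(ii) the
surfaces $S_1$, $S_2$ of Proposition \ref{prop-two} survive and dominate $T$.
So $Z$ acts trivially on $T$.
\end{case}

\begin{mtheorem}{\bf Lemma.}
The base $T$ is a point.
\end{mtheorem}

\begin{proof}
The group $\muu_3^2$ does not act faithfully on $\PP^1$, so $\dim T\ne2$.
Suppose that $T=\PP^1$, and let $K\subset P$ be the kernel of the action on
$T$. Then $P/K$ is a cyclic quotient of $\Pi_j$, which is generated by elements
of order $3$. Hence $|K|\ge|P|/3\ge81$. The group $K$ acts faithfully on a
general fiber. Since $S_1$ is not uniruled, $D_1$ fixes an irrational curve on
this fiber. So $K\simeq W$ by Lemma \ref{lem-dP}. But the center of $W$ has
order $3$, whereas the center of $K$ contains $Z$.
\end{proof}

So $S_1$, $S_2$ and $-K_X$ are ample and proportional. Choose the numbering so
that $S_1-S_2$ is nef. Put $S=S_2$, and let $q:S\to Q=S/C$ be the quotient map.

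\begin{mtheorem}{\bf Lemma.}
We have $Q\simeq\PP^2$ and $P/Z=\Pi_2$, and the branch curve of $q$ is
$B=F+\Lambda$.
\end{mtheorem}

\begin{proof}
The singularities of $X$ are isolated, and the fixed surface $S$ is smooth at
smooth points of $X$. Being $\QQ$-Cartier, $S$ is Cohen--Macaulay
\cite[Corollary 5.25]{KM}. So it is normal, cf. \cite[Remark 3.2]{Pr-inv}.

At a smooth point of $X$ in $S_1\cap S_2$, the groups $D_1$ and $D_2$ act by
independent reflections. So $\Gamma=S_1|_S$ is a reduced curve, fixed pointwise
by $Z$. By adjunction the divisor
\[
\Gamma-K_S=(S_1-S_2-K_X)|_S
\]
is ample. By the Hurwitz formula it equals $-q^*(K_Q+\Delta)$, where
\[
\Delta=\tfrac23B-\tfrac13q(\Gamma)\ge\tfrac13B .
\]
Now apply Proposition \ref{prop-plane}.
\end{proof}

\begin{mtheorem}{\bf Proposition.}\label{prop-unique}
Under the assumptions of \textup{\ref{setup-exc}} there is an isomorphism
$X\simeq X_6$ which identifies $G$ with $G_{243}$.
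\end{mtheorem}

\begin{proof}
Put $\bar X=X/Z$. It contains $Q$ as the image of $S$. Write the reduced branch
divisor of $X\to\bar X$ as $Q+R$, and let $\bar S_1\subset R$ be the image of
$S_1$. Then $K_X$ is the pullback of $K_{\bar X}+\frac23(Q+R)$. So $\bar X$ is
a log terminal Fano threefold, and $Q$, $R$, $\bar S_1$, $-K_{\bar X}$ are
ample and proportional.

At a general point of any curve in $S$ the threefold $X$ is smooth, and the
stabilizer in $Z$ is $D_2$ or $Z$. In the latter case $Z$ acts on the normal
plane of the curve as the full diagonal group $\muu_3^2$. In both cases the
stabilizer is generated by reflections. Hence $\bar X$ has at most finitely
many singular points on $Q$, and $R|_Q=B$.

We claim that $Q$ is Cartier. Take the analytic index one cover of $Q$ at a
point $o\in Q$. It is log terminal, so the preimage of $Q$ is a
Cohen--Macaulay surface germ. In particular, this germ stays connected after
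removing the point over $o$. But it is then an unramified cover of the
punctured smooth germ $(Q,o)$, so it has degree $1$. This proves the claim, and
it follows that $\bar X$ is smooth along $Q$.

Let $\OOO_Q(Q)=\OOO_{\PP^2}(k)$. This bundle is untwisted. If $L_Q$ is a twisted
bundle of degree $d$, then $L_Q^{\otimes k}\otimes\OOO_Q(-dQ)$ is trivial. So
$3\mid k$ by \ref{twisted}. Restricting $K_{\bar X}+\frac23(Q+R)$ to $Q$, we get
\[
-3-k+\tfrac23(k+6)<0,\qquad\text{that is,}\qquad k>3 .
\]
Since $\bar S_1-Q$ is nef, we have $k\le\deg\bar S_1|_Q\le\deg B=6$. Therefore
$k=6$ and $\bar S_1|_Q=B$. The invariant divisor $R-\bar S_1$ is zero or ample,
so $R=\bar S_1$.

Next we show that $\bar X$ is a cone, cf. \cite{Ba}. The triple cover
$X/D_2\to\bar X$ gives a Weil divisor $M$ with $3M\sim\bar S_1$. Put
$H=-K_{\bar X}-Q-M$. Then $H|_Q$ is the class of a line, $Q\equiv6H$, and
$-K_{\bar X}\equiv9H$. By Kawamata--Viehweg vanishing,
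\[
H^1(\bar X,-6H)=0,\qquad H^1(\bar X,mH-Q)=0\quad\text{for }m\ge0 .
\]
By the first equality the numerically trivial divisor $Q-6H$ has a section, so
$Q\sim6H$. Let $s\in H^0(\bar X,6H)$ define $Q$. By the second equality the
quotient of $\bigoplus_{m\ge0}H^0(\bar X,mH)$ by $(s)$ is $\CC[x,y,z]$. Hence
this ring is $\CC[x,y,z,s]$, and $\bar X=\PP(1,1,1,6)$.

The surface $\bar S_1$ is irreducible of degree $6$ and cuts out the reducible
curve $\{f=0\}$ on $Q$. So after rescaling $s$ its equation is $f-s=0$. The
class group of $\bar X$ is torsion free. Therefore the cyclic covers $X/D_2$
and $X/D_1$ are given by $u^3=f-s$ and $v^3=s$. It follows that $X\simeq X_6$.

The group $G/Z$ preserves $Q$ and $\bar S_1$. So its elements act linearly on
$x$, $y$, $z$ and multiply $s$ and $f$ by the same constant. In particular,
$G/Z=\Pi_2\times A$ acts faithfully on $Q$, and $A=1$ by \ref{monomial}. Thus
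$G$ is the group of all lifts of $\Pi_2$ from $\bar X$ to $X_6$, which is
$G_{243}$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th-main}}]
We have seen that all the listed groups occur. Conversely, let $G$ act
faithfully on a rationally connected threefold.

Suppose first that $G$ is abelian, with invariant factors
$d_1\mid\dots\mid d_r$. Then $\sum(1-1/d_i)\le3$ by \cite[Theorem 1.2]{Lo3}.
Since the $d_i$ are odd, either $r\le3$ or
$G\simeq\muu_3^3\times\muu_{3k}$. So $G$ is of type \type{L} or \type{W}.

Now let $G=P\times A$ be as in \ref{setup}. By Proposition \ref{prop-A} the
group $A$ is cyclic. If $Z(P)$ is cyclic, then $G$ is of type \type{L} by
Proposition \ref{prop-group}(iii).

Suppose that $Z(P)$ is not cyclic and that $P/D$ embeds into $\Cr_2$ for some
complement $D$. The cyclic group $D\times A$ meets $G'$ trivially, so a
faithful character of it extends to $G$. Hence $G$ embeds into
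$(P/D)\times\CC^*$. By Theorem \ref{th-plane} it is of type \type{P} or
\type{W}.

In the remaining case $P$ is exceptional, and $G\simeq G_{243}$ by Proposition
\ref{prop-unique}. Since $G_{243}$ is exceptional by \ref{example}, the same
proposition applies to each of its faithful actions. Finally, $X_6$ is not
rational by Proposition \ref{prop-irr}.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor-main}}]
Part (i) is immediate. For (ii), the group $P/Z(P)\simeq\Pi_j$ has two
generators and $Z(P)/C$ is cyclic. So $P/C$ has three generators. Since
$C\subset P'$ lies in the Frattini subgroup, the same holds for $P$.
\end{proof}

\end{document}
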